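\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\s}{{\mathfrak S}}

\title{Counting tanglegrams with arbitrary vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tanglegram is a pair of rooted trees with matched leaves. Billey, Konvalinka and Matsen found an explicit formula for the number of tanglegrams in which both trees are binary. We remove this hypothesis, and count the tanglegrams and tangled chains whose trees have any prescribed degree sequences. The formula reduces term by term to theirs. In general it has an inner sum, and we prove that this sum cannot be replaced by a single product of the same kind. We also find the asymptotic number of tanglegrams for all sets of allowed degrees, and we determine exactly which degree sequences give a bounded correction for symmetry.
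\end{abstract}

\maketitle

\section{Introduction}

A tanglegram consists of two rooted trees and a bijection between their leaves, taken up to isomorphism of each tree. Biologists use tanglegrams to compare the phylogeny of a group of hosts with that of their parasites, and many computations on a pair of phylogenies depend only on the underlying tanglegram \cite{MBKK}. Inferred phylogenies are often not binary. When the data do not settle the order of several splits, these are recorded as one vertex with three or more children, called a \emph{polytomy}.

Billey, Konvalinka and Matsen \cite[Theorem 1]{BKM} proved that the number of binary tanglegrams with $n$ leaves in each tree is
\begin{equation}\label{bkm}
\sum_\lambda \frac{\prod_{i=2}^{\ell(\lambda)}\left(2(\lambda_i+\cdots+\lambda_{\ell(\lambda)})-1\right)^2}{z_\lambda},
\end{equation}
where $\lambda$ runs over the partitions of $n$ into powers of $2$. Fusy \cite{Fusy} explained the product bijectively. Gessel \cite{Gessel} derived it from the binomial theorem and counted the unordered and unrooted variants. Konvalinka and Wagner \cite{KW} described the shape of a random tanglegram, and Zhang \cite{Zhang} recently used the product for involutions to count phylogenetic networks. All of these results concern binary trees. To our knowledge, neither an explicit nor an asymptotic formula has been given for tanglegrams with polytomies.

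In this paper we give both. The \emph{type} of a tree is the partition $\alpha$ that lists the numbers of children of its polytomies. Together with the number of leaves, it determines the degree sequence. Let $t_n(\alpha,\beta)$ be the number of tanglegrams whose trees have $n$ leaves and types $\alpha$ (on the left) and $\beta$ (on the right). Standard notation is collected in Section~\ref{sec:background}.

A \emph{fork} is a triple $(k,d,\nu)$, where $k\ge1$ and $d\ge 2$ are integers and $\nu$ is a possibly empty partition with $|\nu|\le d$. An \emph{$\alpha$-scheme} is a multiset $M$ of forks such that, for every $d$, the first entries of the forks with second entry $d$ add up to the multiplicity of $d$ in $\alpha$. There are finitely many $\alpha$-schemes, and they do not depend on $n$. Counting forks with multiplicity, we attach the following data to $M$.
\begin{itemize}
\item The partition $\mu(M)$ consists of the first entries of the forks.
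\item The partition $\kappa=\kappa(M)$ consists of the numbers $k\nu_1,k\nu_2,\ldots$ for all $(k,d,\nu)\in M$, and one extra part $1$.
\item The number $g_k$ counts the parts equal to $1$ in the partitions $\nu$ of the forks with first entry $k$.
\item The weight of $M$ is $c_M=\frac1{M!}\prod_{(k,d,\nu)\in M}\frac{(-1)^{\ell(\nu)}}{kz_\nu}$, where $M!$ is the product of the factorials of the multiplicities in $M$.
\end{itemize}
Write $j\preceq k$ if $k/j\in\{1,2,4,8,\ldots\}$. For a partition $\gamma$, with $\gamma_{\ell(\gamma)+1}=0$, put
\begin{equation}\label{Pi}
\Pi_M(\gamma)=\prod_{i=1}^{\ell(\gamma)}\Bigg(2\sum_{\substack{j>i\\ \gamma_j\preceq\gamma_i}}\gamma_j-\sum_{j:\ \kappa_j\preceq\gamma_i}\kappa_j+\llbracket\gamma_i>\gamma_{i+1}\rrbracket\,\gamma_i\,g_{\gamma_i}\Bigg).
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and all types $\alpha$ and $\beta$,
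$$t_n(\alpha,\beta)=\sum_{\lambda\vdash n}\frac{r_\lambda(\alpha)\,r_\lambda(\beta)}{z_\lambda},\qquad\text{where}\qquad r_\lambda(\alpha)=-\sum_M c_M\,\Pi_M\big(\lambda\cup\mu(M)\big)$$
and $M$ runs over the $\alpha$-schemes.
\end{theorem}

For $\alpha=\emptyset$ the only scheme is empty, and $\kappa=(1)$. If $\lambda$ has a part that is not a power of $2$, the last such part gives a zero factor in \eqref{Pi}. Otherwise the last factor is $-1$ and the others are those of \eqref{bkm}. So \eqref{bkm} is the case $\alpha=\beta=\emptyset$. Summing over all $\alpha$ and $\beta$ gives the number $t_n^{\rm all}$ of tanglegrams with unrestricted degrees, which for $n=1,\ldots,6$ equals
$$1,\ 1,\ 5,\ 51,\ 757,\ 16416.$$

\begin{example}
A $(3)$-scheme is a single fork $(1,3,\nu)$ with $\nu$ one of $\emptyset,1,11,2,111,21,3$. Taking them in this order,
$$r_{22}(3)=5+0-\tfrac32+\tfrac32+\tfrac23-2-\tfrac53=2.$$
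For $\lambda=4,31,22,211,1111$ the values are $0,1,2,4,10$, and therefore
$$t_4\big((3),(3)\big)=\frac{1^2}{3}+\frac{2^2}{8}+\frac{4^2}{4}+\frac{10^2}{24}=9.$$
\end{example}

A \emph{tangled chain} is a sequence of trees with a matching between the leaves of each tree and those of the next. The next result extends \cite[Theorems 2 and 3]{BKM}.

\begin{theorem}\label{thm:chains}
The number of tangled chains whose trees have $n$ leaves and types $\alpha^1,\ldots,\alpha^k$ is
$$\sum_{\lambda\vdash n}\frac{r_\lambda(\alpha^1)\cdots r_\lambda(\alpha^k)}{z_\lambda}.$$
\end{theorem}

We will see that $r_\lambda(\alpha)$ counts the leaf-labeled trees fixed by a permutation of cycle type $\lambda$. For binary trees it is zero or a product of integers less than $2n$. One might hope for such a product in other cases, above all for \emph{$d$-ary} trees, in which every internal vertex has $d$ children. The following theorem rules out every product or quotient of integers of size $O(n)$.

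\begin{theorem}\label{thm:noproduct}
Consider either the trees of a fixed type $\alpha\neq\emptyset$, or the $d$-ary trees for a fixed $d\ge3$. For every $C$ there are $n$ and $\sigma\in\s_n$ such that the number of these leaf-labeled trees fixed by $\sigma$ is nonzero and has a prime factor greater than $Cn$.
\end{theorem}

In the binary case, the number of tanglegrams is asymptotic to $e^{1/8}/n!$ times the number of pairs of leaf-labeled trees \cite{BKM}. We extend this in two ways. First, for a nonempty set $D\subseteq\{2,3,\ldots\}$, let $a_n^D$ count the trees on $n$ labeled leaves whose internal degrees lie in $D$. Put $\Phi(z)=\sum_{d\in D}z^d/d!$, let $\xi>0$ solve $\Phi'(\xi)=1$, and set $\rho=\xi-\Phi(\xi)$ and $\chi_D=\rho\,\Phi''(\xi)$.

\begin{theorem}\label{thm:sets}
As $n\to\infty$ with $a_n^Da_n^{D'}>0$, the number of tanglegrams with left degrees in $D$ and right degrees in $D'$ is asymptotic to $e^{\chi_D\chi_{D'}/2}\,a_n^Da_n^{D'}/n!$. In particular,
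$$\frac{t_n^{\rm all}}{n!}\sim\frac{e^{2\rho^2}}{4\pi n^3\rho^{2n-1}},\qquad\rho=2\log2-1.$$
\end{theorem}

For two $d$-ary trees the exponential factor is $e^{(d-1)^4/(2d^2)}$.

Second, let $\alpha$ and $\beta$ vary with $n$ in any way, provided that trees of these types exist. Let $a_n(\alpha)$ count the leaf-labeled trees of type $\alpha$. For such a tree, let $V$ be the number of edges, $\Delta$ the largest degree, and $S_k=\sum_v(d_v)_k$ the sum of the falling factorials of the degrees. Primes denote the same quantities for $\beta$.

\begin{theorem}\label{thm:threshold}
The ratio $R_n=n!\,t_n(\alpha,\beta)/(a_n(\alpha)a_n(\beta))$ is bounded if and only if
$$S_2+S_2'=O(n)\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{n\Delta\Delta'}{VV'}<1.$$
Whenever it is bounded,
$$R_n\sim\exp\Bigg(\sum_{k\ge2}\frac{S_kS_k'}{k}\Big(\frac{n}{VV'}\Big)^k\Bigg).$$
\end{theorem}

\begin{example}
Suppose that each tree has one polytomy, of degree $\lfloor a\sqrt n\rfloor$. Then $R_n\to e^{(1-a^2)/8}/(1-a^2/4)$ for $0<a<2$, and $R_n\to\infty$ for $a\ge2$.
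\end{example}

Section~\ref{sec:background} sets up two ways of counting invariant trees. Theorems~\ref{thm:main} and~\ref{thm:chains} are proved in Section~\ref{sec:proof}, which also gives a subtraction-free form of $r_\lambda(\alpha)$. Section~\ref{sec:noproduct} proves Theorem~\ref{thm:noproduct}, and Section~\ref{sec:asymptotics} proves the asymptotic results. Section~\ref{sec:recurrence} turns the main formula into a fast recurrence, and Section~\ref{sec:remarks} discusses variants and what remains open.

\section{Background}\label{sec:background}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, we write $\ell(\lambda)$ for the number of parts, $|\lambda|$ for their sum, and $m_k(\lambda)$ for the multiplicity of $k$. We set $z_\lambda=\prod_kk^{m_k(\lambda)}m_k(\lambda)!$, so that $n!/z_\lambda$ permutations in $\s_n$ have cycle type $\lambda$. Unions of partitions are multiset unions. We use $(x)_k=x(x-1)\cdots(x-k+1)$ and $[n]=\{1,\ldots,n\}$, and $\llbracket\cdot\rrbracket$ is $1$ if its argument is true and $0$ otherwise. The relation $j\prec k$ means $j\preceq k$ and $j\ne k$.

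Trees are rooted, and children are unordered. The \emph{degree} $d_v$ of a vertex is its number of children, and no vertex has degree $1$. The group $\s_n$ acts on the trees with leaf set $[n]$. A tangled chain of length $k$ is an orbit of $k$-tuples of such trees, and a tanglegram is the case $k=2$.

Let $p_1,p_2,\ldots$ and $w_2,w_3,\ldots$ be variables. Choose a permutation $\sigma_\lambda$ of each cycle type $\lambda$, and define the cycle index
$$Z=\sum_{\lambda\neq\emptyset}\frac{p_{\lambda}}{z_\lambda}\sum_{T\text{ fixed by }\sigma_\lambda}\ \prod_{v\text{ internal}}w_{d_v},$$
where $p_\lambda=\prod_ip_{\lambda_i}$. Let $Z_k$ be the result of substituting $p_i\mapsto p_{ik}$ and $w_d\mapsto w_d^k$ in $Z$. A tree is a leaf or a set of at least two trees, so the composition rule for weighted species \cite{BLL} gives
\begin{equation}\label{Zeq}
Z_k=p_k+\sum_{d\ge2}w_d^k\,H_{k,d},\qquad H_{k,d}=\sum_{\nu\vdash d}\frac1{z_\nu}\prod_iZ_{k\nu_i}.
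\end{equation}

Our second way of counting labels the internal vertices as well. Fix $n\ge2$, a type $\alpha$ that occurs with $n$ leaves, and a set $I$ of $N$ internal vertices with the corresponding degrees. Let $N_d$ of them have degree $d$. Then $N<n$ and $V=\sum_vd_v=n+N-1$, so $n\le V<2n$. Give each $v\in I$ a set of $d_v$ distinguishable \emph{slots}. A \emph{slotted tree} is a tree on $[n]\sqcup I$ in which each slot of each vertex holds one of its children, and each child occupies one slot.

By Cayley's formula with prescribed degrees \cite[Theorem 5.3.4]{EC2}, there are $V!/\prod_vd_v!$ rooted trees on $[n]\sqcup I$ with these degrees, and hence $V!$ slotted trees. Each leaf-labeled tree comes from $\prod_vd_v!\prod_dN_d!$ of them. This recovers the known formula (see \cite{ES})
\begin{equation}\label{an}
a_n(\alpha)=\frac{V!}{\prod_vd_v!\prod_dN_d!}.
\end{equation}

Let $\sigma\in\s_n$, let $\tau$ be a degree-preserving permutation of $I$, and let $\pi$ act as $\sigma$ on $[n]$ and as $\tau$ on $I$. Call a vertex \emph{moved} if $\pi$ does not fix it. Let $X(\sigma,\tau)$ be the number of ways to put the moved vertices into distinct slots so that
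\begin{itemize}
\item no cycle is formed,
\item all slots of moved vertices are filled, and
\item whenever $x$ is in a slot of $v$, the vertex $\pi x$ is in a slot of $\pi v$.
\end{itemize}

\begin{lemma}\label{lem:slots}
Suppose that $\sigma$ moves $s$ leaves, and write $s'$ for the number of vertices moved by $\tau$. The probability that $\sigma$ fixes a uniformly chosen leaf-labeled tree of type $\alpha$ is
$$P(\sigma)=\sum_{\tau:\ X(\sigma,\tau)>0}\frac{X(\sigma,\tau)}{(V)_{s+s'}},$$
and $s'\le s$ in every term.
\end{lemma}

\begin{proof}
Choose a slotted tree uniformly. Its leaf-labeled tree is fixed by $\sigma$ exactly when some $\tau$, necessarily unique, makes $\pi$ an automorphism of the rooted tree. This happens exactly when the moved vertices are placed as above. Contracting the $s+s'$ edges of such a placement shows that it has $(V-s-s')!$ completions. The moved vertices form a forest with $s$ leaves and no vertex of degree $1$, so $s'\le s$.
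\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

A permutation fixes a tuple of trees when it fixes each of them. By Burnside's lemma, used as in \cite{Gessel}, Theorems~\ref{thm:main} and~\ref{thm:chains} therefore follow from the next proposition.

\begin{prop}\label{prop:fix}
A permutation of cycle type $\lambda\ne\emptyset$ fixes exactly $r_\lambda(\alpha)$ leaf-labeled trees of type $\alpha$.
\end{prop}

We work with $Y_k=1-Z_k$ and eliminate $Y_1,Y_2,\ldots$ one at a time. This plan is Gessel's in the binary case \cite[Section 6]{Gessel}, and the iteration goes back to Wagner \cite{Wagner}. Lagrange inversion for cycle indices was developed in general form by Labelle \cite{Labelle}. We need only the following classical one-variable expansion, which takes the place of the binomial theorem.

\begin{lemma}\label{lem:lagrange}
In a ring of formal power series over $\mathbb Q$, let $A$ and $Y$ have constant term $1$, and let $u_1,\ldots,u_q$ have constant term $0$. Suppose that $Y^2=A-2\sum_iu_iY^{h_i}$ with integers $h_i\ge0$. Then for every rational $a$,
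$$Y^{-a}=\sum_{n_1,\ldots,n_q\ge0}\Bigg(a\prod_{j=1}^{m-1}(a-g+2j)\Bigg)A^{(g-a)/2-m}\prod_i\frac{u_i^{n_i}}{n_i!},$$
where $m=\sum_in_i$, $g=\sum_ih_in_i$, and the expression in large parentheses is read as $1$ when $m=0$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $YA^{-1/2}$ and $u_i$ by $u_iA^{h_i/2-1}$, we may assume that $A=1$. Then $Y^2-1$ is the value at $t=1$ of the solution $x$ of $x=-2t\sum_iu_i(1+x)^{h_i/2}$. For $m\ge1$, Lagrange inversion \cite[Section 5.4]{EC2} gives
$$[t^m](1+x)^{-a/2}=-\frac a{2m}\,[x^{m-1}]\,(1+x)^{-a/2-1}\Big(-2\sum_iu_i(1+x)^{h_i/2}\Big)^m.$$
The coefficient of $\prod_iu_i^{n_i}/n_i!$ on the right is $a(-2)^{m-1}\big((g-a)/2-1\big)_{m-1}$, which is the stated product.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Set $w_2=1$. We have
$$\sum_{d\ge0}H_{k,d}\,x^d=\exp\Big(\sum_{j\ge1}\frac{(1-Y_{kj})x^j}j\Big)=\frac1{1-x}\exp\Big(-\sum_{j\ge1}\frac{Y_{kj}x^j}j\Big),$$
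so $H_{k,d}=\sum_{|\nu|\le d}(-1)^{\ell(\nu)}z_\nu^{-1}\prod_iY_{k\nu_i}$. In particular $H_{k,2}=Z_k+(Y_k^2-Y_{2k})/2$, and \eqref{Zeq} becomes
\begin{equation}\label{Yeq}
Y_k^2=Y_{2k}-2p_k-2\sum_{d\ge3}\sum_{|\nu|\le d}\Bigg(\frac{(-1)^{\ell(\nu)}w_d^k}{z_\nu}\prod_{\nu_i>1}Y_{k\nu_i}\Bigg)Y_k^{m_1(\nu)}.
\end{equation}
The number we want is $-z_\lambda$ times the coefficient of $p_\lambda\prod_iw_{\alpha_i}$ in $Y_1$. Fix $K\ge|\lambda|+\ell(\alpha)$. We may set $w_d=0$ when $d\ge3$ is not a part of $\alpha$, and $p_k=0$ for $k>K$. Then \eqref{Yeq} has finitely many terms, and $Y_k=1$ for $k>K$.

Apply Lemma~\ref{lem:lagrange} to \eqref{Yeq} with $A=Y_{2k}$. One of the $u_i$ is $p_k$, with $h_i=0$. The others are indexed by the forks $(k,d,\nu)$, with $h_i=m_1(\nu)$. The lemma expands any power of $Y_k$ in terms of powers of the $Y_j$ with $j>k$. Starting from $Y_1$, we do this for $k=1,2,\ldots,K$ in turn. A term of the final expansion is specified by choosing, for each $k$, a power of $p_k$ and a multiset of forks with first entry $k$. It contributes to our coefficient exactly when the power of $p_k$ is $m_k(\lambda)$ for all $k$ and the forks together form an $\alpha$-scheme $M$.

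Fix such a term and put $\gamma=\lambda\cup\mu(M)$. Let $-a_k$ be the exponent of $Y_k$ when step $k$ begins. At this step the lemma has $m=m_k(\gamma)$ and $g=g_k$. The exponent of $Y_k$ has two sources. The initial $Y_1$ and the forks of earlier steps supply $m_k(\kappa)-g_k$. If $k$ is even, there is also the power of $A$ from step $k/2$. Thus
$$a_k=g_k-m_k(\kappa)+\Big(\frac{a_{k/2}-g_{k/2}}2+m_{k/2}(\gamma)\Big),$$
with the last bracket omitted for odd $k$. In terms of $b_k=k(a_k-g_k)$, this reads $b_k=b_{k/2}+km_{k/2}(\gamma)-km_k(\kappa)$ for even $k$ and $b_k=-km_k(\kappa)$ for odd $k$. Hence
\begin{equation}\label{bk}
b_k=2\sum_{\gamma_j\prec k}\gamma_j-\sum_{\kappa_j\preceq k}\kappa_j.
\end{equation}
If $m=m_k(\gamma)\ge1$, the numerical factor supplied by the lemma is $k^{-m}$ times
\begin{equation}\label{block}
(b_k+kg_k)\prod_{j=1}^{m-1}(b_k+2jk).
\end{equation}
These are precisely the factors of \eqref{Pi} with $\gamma_i=k$, read from last to first. The coefficient of our term is therefore
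$$\frac{\Pi_M(\gamma)}{\prod_i\gamma_i}\cdot\frac1{\prod_km_k(\lambda)!}\cdot\frac1{M!}\prod_{(k,d,\nu)\in M}\frac{(-1)^{\ell(\nu)}}{z_\nu}=\frac{c_M\,\Pi_M(\gamma)}{z_\lambda}.$$
Summing over $M$ finishes the proof.
\end{proof}

The signs can be avoided if the binary vertices are also given forks, although the sum then grows with $n$. Let $\hat\alpha$ be the list of all internal degrees, including the $2$'s, of a tree of type $\alpha$ with $|\lambda|$ leaves.

\begin{prop}\label{prop:positive}
We have
$$r_\lambda(\alpha)=\sum_M|c_M|\prod_{k:\ m_k>0}k^{m_k}(m_k-g_k)(m_k-1)!,\qquad m_k=m_k(\kappa(M)),$$
where $M$ runs over the $\hat\alpha$-schemes such that $\kappa(M)=\lambda\cup\mu(M)$ and every fork has $|\nu|=d$.
\end{prop}

\begin{proof}
Equation \eqref{Zeq} has the form $Z_k=\sum_iu_iZ_k^{h_i}$, with one term for $p_k$ and one for each fork $(k,d,\nu)$ with $\nu\vdash d$. For $e\ge1$, Lagrange inversion gives $Z_k^e=\sum e\,(m-1)!\prod_iu_i^{n_i}/n_i!$, where $m=\sum_in_i$ and the sum is restricted to $m=e+\sum_ih_in_i$. Eliminate $Z_1,Z_2,\ldots$ as before. At step $k$ we have $e=m_k(\kappa)-g_k$, so the restriction says that $m_k(\lambda\cup\mu(M))=m_k(\kappa)$. If $e=0$, only $m=0$ contributes, which agrees with the stated product. Multiplying the coefficient of each term by $z_\lambda$ gives the formula.
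\end{proof}

\section{Nonexistence of product formulas}\label{sec:noproduct}

In this section we use a theorem of Nagell \cite{Nagell}: if $F\in\mathbb Z[x]$ is irreducible of degree at least $2$, then the largest prime factor of $F(1)F(2)\cdots F(m)$, divided by $m$, tends to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:noproduct}]
In each case we take $\sigma$ to be a product of a fixed number of disjoint transpositions. We show that, for some fixed $j$, the quantity $(V)_jP(\sigma)$ is an integer polynomial in $n$ or in $N$ with a root that is not rational. By Nagell's theorem, for infinitely many $n$ it is nonzero and has a prime factor greater than $\max(C,2)\,n$. This prime does not divide $(V)_j$, so it divides the number $a_n(\alpha)P(\sigma)$ of fixed trees.

\emph{Trees of a fixed type.} Let $\sigma=(1\,2)(3\,4)$, $A=|\alpha|$ and $c=\sum_i\alpha_i(\alpha_i-2)\ge A$. Then $2N_2=V-A$ and $S_2=V+c$, while $S_3$ and $V-2n$ do not depend on $n$. Since $(d)_2^2=(d)_4+4(d)_3+2(d)_2$,
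$$X(\sigma,\mathrm{id})=\sum_v(d_v)_4+\sum_{u\ne v}(d_u)_2(d_v)_2=S_2^2-2S_2-4S_3.$$
Every other $\tau$ that contributes is a transposition of two binary vertices. Their slots can be filled in $16$ ways, and the two vertices can then be placed in $S_2-4$ ways. By Lemma~\ref{lem:slots}, $(V)_6P(\sigma)=f(V)$, where
\begin{gather*}
f(x)=(x-4)(x-5)g(x)+2h(x),\\
g(x)=(x+c)(x+c-2)-4S_3,\qquad h(x)=(x-A)(x-A-2)(x+c-4).
\end{gather*}
As $f$ is monic, its rational roots are integers. For $\alpha=(3),(4),(5)$ it equals, respectively,
$$(x-3)(x-5)(x^2+5x-30),\quad(x-2)(x-4)(x^2+13x-96),\quad(x-5)(x^3+26x^2-149x+26).$$
The quadratics have discriminants $145$ and $553$, and the cubic has a root in $(0,1)$.

In all other cases $A\ge6$, so $h(5)\neq0$ and
$$h(4)h(6)=h(5)^2\prod_{y\in(A-5,\,A-3,\,c+1)}(1-y^{-2})\ \ge\ h(5)^2-3(A-3)^2(c+1)^2.$$
From $(\alpha_i-1)^2\le c+1$ we get $4S_3\le4c\sqrt{c+1}\le c(c+5)$, and so $g(6)\ge5c+24$. Therefore
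$$h(4)g(6)\ge\tfrac89(A-3)^2\,c\,(5c+24)>3(A-3)^2(c+1)^2.$$
Adding the two inequalities gives $f(4)f(6)>f(5)^2>0$. If the roots $x_i$ of $f$ were all integers, we would instead have $f(4)f(6)/f(5)^2=\prod_i(1-(5-x_i)^{-2})<1$.

\emph{The $d$-ary trees.} Here $V=dN$ and $n=(d-1)N+1$. Let $\sigma$ be a product of $b$ disjoint transpositions, with $b=4$ for $d\in\{4,5\}$ and $b=3$ otherwise. Grouping the transpositions by their parent shows that
$$X(\sigma,\mathrm{id})=\sum_{\mathcal B}(N)_{|\mathcal B|}\prod_{B\in\mathcal B}(d)_{2|B|},$$
where $\mathcal B$ runs over the set partitions of $[b]$. If $b<d$, no other $\tau$ contributes. If $b=d$, so do the $\binom N2$ transpositions $\tau$, each with $X(\sigma,\tau)=2^d(d!)^2(N-2)(d)_2$. Put $x=N-2$ and $u=d^2-7d+9$. Lemma~\ref{lem:slots} gives
\begin{align*}
d=3:&&(V)_8P(\sigma)&=216\,(N)_3\,\big(9x^2-3x+4\big),\\
d=4:&&(V)_{10}P(\sigma)&=6912\,(N)_3\,\big(48x^3-12x^2+4x+7\big),\\
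d=5:&&(V)_8P(\sigma)&=1600\,(N)_2\,\big(100x^2+80x+27\big),\\
d\ge6:&&(V)_6P(\sigma)&=N(d)_2\,\Big(\big((d)_2(N-1)+u\big)^2+4u+3\Big).
\end{align*}
The three quadratics have no real roots (note that $u>0$ for $d\ge6$). The cubic has positive derivative everywhere, so two of its roots are not real.
\end{proof}

\section{Asymptotic formulas}\label{sec:asymptotics}

In this section $\mu$ denotes a partition with no part equal to $1$. Let $P_\mu$ and $P'_\mu$ be the probabilities that a permutation of cycle type $\mu\cup1^{n-|\mu|}$ fixes a random left tree and a random right tree. By Burnside's lemma, $n!$ times the number of tanglegrams, divided by the number of pairs of leaf-labeled trees, is
\begin{equation}\label{Rn}
R_n=\sum_{|\mu|\le n}\frac{(n)_{|\mu|}}{z_\mu}P_\mu P'_\mu .
\end{equation}
Exponential corrections of the kind we obtain also occur for integer matrices with given line sums \cite{EvSt}. The main work is to bound $P_\mu$ uniformly in $\mu$.

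\subsection*{Sets of allowed degrees}

Let $A(x)=\sum_na_n^Dx^n/n!$ and $q=\gcd\{d-1:d\in D\}$. Then $A=x+\Phi(A)$, or equivalently $A=x\varphi(A)$ with $\varphi(z)=1/(1-\Phi(z)/z)$. By the theory of simple families of trees \cite[Section VI.7]{FS}, the dominant singularities of $A$ are square-root singularities at the $q$ points with $x^q=\rho^q$. It follows that $[x^m]\Psi(A)=O(\rho^{-m}m^{-3/2})$ for every entire function $\Psi$. If moreover $\Psi'(\xi)\ne0$ and all exponents occurring in $\Psi$ are congruent to $m$ modulo $q$, then
\begin{equation}\label{transfer}
[x^m]\Psi(A)\sim q\,\Psi'(\xi)\sqrt{\frac{\rho}{2\pi\Phi''(\xi)}}\ \rho^{-m}m^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Put $w_d=\llbracket d\in D\rrbracket$ and $x=p_1$. Equation \eqref{Zeq} becomes
$$Z_1=x+\Phi(Z_1)+E(Z_1),\qquad E(z)=\sum_{\nu\neq\emptyset,\ m_1(\nu)=0}\frac{\Phi^{(|\nu|)}(z)}{z_\nu}\prod_iZ_{\nu_i},$$
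and $E$ does not involve $x$. Hence $Z_1=A(y)$, where $y=x+E(A(y))$, and Lagrange inversion gives
$$Z_1=A(x)+\sum_{j\ge1}\frac1{j!}\,\partial_x^{\,j-1}\big(A'(x)E(A(x))^j\big).$$
Let $\mu\ne\emptyset$, $s=|\mu|$, $c=\ell(\mu)$ and $m=n-s$. Taking coefficients,
\begin{equation}\label{Pmu}
a_n^DP_\mu=z_\mu\sum_{j=1}^c\frac{(m+j-1)!}{j!}\,[p_\mu x^{m+j-1}]\,A'E(A)^j.
\end{equation}

Below, $C$ denotes constants that depend only on the degree sets. Coefficientwise, $E(z)\le e^zG$ with $G=\exp(\sum_{k\ge2}Z_k/k)-1$. The substitution $p_i=\varepsilon^i$ turns $Z_k$ into the ordinary generating function of the unlabeled trees, evaluated at $\varepsilon^k$. That series converges near $0$, so $G\le1$ for a small fixed $\varepsilon>0$, and $[p_\mu]G^j\le\varepsilon^{-s}$.

Next, $A'e^{jA}=(e^{jA})'/j$. The convolution of the sequence $(i+1)^{-3/2}$ with itself is $O((i+1)^{-3/2})$, so induction on $j$ gives $[x^i]e^{jA}\le C^j\rho^{-i}(i+1)^{-3/2}$. Since $z_\mu\le2^sc!$ and $n\le(s+1)(m+1)$, the $j$th term of \eqref{Pmu} is at most
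\begin{equation}\label{jterm}
C^s\,\frac{c!\,(m+j)!}{j!}\,\rho^{-n}n^{-3/2}\le C^s(m+c)!\,\rho^{-n}n^{-3/2}.
\end{equation}
Now use \eqref{transfer} for $\Psi(z)=z$, together with $(n)_i\ge(n/e)^i$ and $s\le2(s-c)$. We obtain $P_\mu\le(C/n)^{s-c}$ for all large $n$ and all $\mu$.

The term of \eqref{Rn} indexed by $\mu$ is thus at most $z_\mu^{-1}\prod_iC^2(C^2/n)^{\mu_i-2}$. This bound is nonincreasing in $n$ and summable over $\mu$ once $n>C^2$. It tends to $0$ unless all parts of $\mu$ equal $2$.

Finally, fix $c$ and let $\mu$ have $c$ parts equal to $2$. By the left side of \eqref{jterm}, the terms with $j<c$ contribute $O(n^{-c-1})$ to $P_\mu$. The coefficient of $p_2$ in $E$ is $\Phi''/2$. So the term $j=c$ of \eqref{Pmu} equals $(n-c)!\,[x^{n-c}]\Psi(A)$, where $\Psi'=(\Phi'')^c$ and $\Psi(0)=0$. The exponents in $\Psi$ are congruent to $1-c\equiv n-c$ modulo $q$, and \eqref{transfer} gives $P_\mu\sim(\chi_D/n)^c$. By dominated convergence,
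$$R_n\to\sum_{c\ge0}\frac{(\chi_D\chi_{D'})^c}{2^cc!}=e^{\chi_D\chi_{D'}/2}.$$
For unrestricted degrees we have $\Phi(z)=e^z-1-z$, $\xi=\log2$ and $\Phi''(\xi)=2$, and \eqref{transfer} yields the formula for $t_n^{\rm all}$.
\end{proof}

\subsection*{Prescribed degree sequences}

To locate the threshold in Theorem~\ref{thm:threshold}, we need a bound that has the correct exponential rate on long cycles.

\begin{lemma}\label{lem:bound}
Fix $K\ge1$, and suppose that $\sum_vd_v^2\le Kn$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $C=C(K,\varepsilon)$ such that, for all large $n$ and all $\mu$,
$$P_\mu\le C^{\ell(\mu)}\Big(\frac\Delta V+\frac\varepsilon{\sqrt n}\Big)^{|\mu|}.$$
\item[(b)] For each fixed $\mu$, we have $P_\mu=V^{-|\mu|}\prod_iS_{\mu_i}+O\big(n^{-(|\mu|+1)/2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $s=|\mu|>0$, and we apply Lemma~\ref{lem:slots}. Take parameters $U\ge2$ and $L\ge\max(K,64e^4)$, and put
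$$u_v=\min(d_v,U),\qquad J=\prod_{v\in I}(d_v/u_v)^{d_v},\qquad W=\max(V/e,\,V-2s).$$
Since $s'\le s$, we have $(V)_{s+s'}\ge W^{s+s'}$. Also $W\ge n/e$.

Fix $\tau$, and for $j\ge2$ let $s_j$ be the number of vertices in its $j$-cycles. Products and sums over $j$ are restricted to $s_j>0$. Set $t_j=L\sqrt n\,s_j^{-1/j}$. Let $y_v=u_v+2\sqrt{t_j}$ if $v$ lies in a $j$-cycle with $j\ge2$, and let $y_v=u_v$ if $\tau$ fixes $v$. In the first case,
$$(y_v/u_v)^{d_v}\ge(1+2\sqrt{t_j}/d_v)^{d_v}\ge(1+\sqrt{t_j})^2\ge t_j.$$

A placement counted by $X(\sigma,\tau)$ determines a parent map on the moved vertices, and this map commutes with $\pi$. If $v$ has $e_v$ preimages, then $e_v\le d_v$, with equality when $v$ is moved. The number of placements with this parent map is at most
$$\prod_vd_v^{e_v}\le J\prod_vu_v^{e_v}\le J\prod_jt_j^{-s_j}\prod_vy_v^{e_v}.$$
On a $k$-cycle of $\pi$, the map is determined by the image $v$ of one element, and $\tau^kv=v$. As $y$ is constant on the cycles of $\tau$, summing over the maps gives
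\begin{equation}\label{Xbound}
X(\sigma,\tau)\le J\prod_j\Big(t_j^{-s_j}F_j^{s_j/j}\Big)\prod_iF_{\mu_i},\qquad F_k=\sum_{v:\ \tau^kv=v}y_v^k.
\end{equation}
By Minkowski's inequality, $s_j\le n$ and $k^{1/k}\le3/2$, we have for $k\ge2$
\begin{equation}\label{Fbound}
F_k^{1/k}\le\|u\|_k+2\sqrt L\,n^{1/4}\Big(\sum_{j\mid k}s_j^{1-k/(2j)}\Big)^{1/k}\le\|u\|_k+3\sqrt L\,n^{\frac14+\frac1{2k}}=:B_k .
\end{equation}
Moreover $B_k\le4\sqrt{Ln}$, because $\|u\|_k\le\|u\|_2\le\sqrt{Kn}$.

The number of $\tau$ with given $(s_j)$ is at most $\prod_jn^{s_j}/\big(j^{s_j/j}(s_j/j)!\big)\le\prod_jn^{s_j}(e/s_j)^{s_j/j}$. Their total contribution to $P_\mu$ is therefore at most $J\prod_i(B_{\mu_i}/W)^{\mu_i}$ times
\begin{equation}\label{taucost}
\prod_j\Bigg(n\Big(\frac e{s_j}\Big)^{1/j}\cdot\frac{s_j^{1/j}}{L\sqrt n}\cdot4\sqrt{Ln}\cdot\frac en\Bigg)^{s_j}\le\Big(\frac{4e^2}{\sqrt L}\Big)^{s'}\le2^{-s'}.
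\end{equation}
Each $s_j$ is a multiple of $j$, and $\prod_{j\ge2}(1-2^{-j})^{-1}\le2$. Summing over $(s_j)$, we get
\begin{equation}\label{master}
P_\mu\le2J\prod_i\big(B_{\mu_i}/W\big)^{\mu_i}.
\end{equation}

(a) Let $L=\max(K,64e^4)$, and let $\eta>0$ be small in terms of $K$ and $\varepsilon$. Choose $k_0\ge3$ with $(K/\eta^2)^{1/k_0}\le1+\eta$. We will take $U\ge\eta\sqrt n$. Since $\|u\|_k\le U(Kn/U^2)^{1/k}$, it follows that $B_k\le(1+2\eta)U$ for all $k\ge k_0$ once $n$ is large.

If $s\le\eta n$, take $U=\Delta+\eta\sqrt n$. Then $J=1$ and $W\ge(1-2\eta)V$. As $\Delta/V\le\sqrt{K/n}$, for $k\ge k_0$ we get
$$\frac{B_k}W\le\frac{1+2\eta}{1-2\eta}\Big(\frac\Delta V+\frac\eta{\sqrt n}\Big)\le\frac\Delta V+\frac\varepsilon{\sqrt n}.$$

If $s>\eta n$, take $U=\eta\sqrt n$. The degrees exceeding $U$ add up to at most $Kn/U$, so $J\le(\sqrt K/\eta)^{K\sqrt n/\eta}\le2^s$ for large $n$. For $k\ge k_0$ we now have $2B_k/W\le2e(1+2\eta)\eta/\sqrt n\le\varepsilon/\sqrt n$.

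In both cases, a part $k<k_0$ satisfies $(2B_k/W)^k\le(8e\sqrt{L/n})^k$, which is at most a constant times $(\varepsilon/\sqrt n)^k$. So (a) follows from \eqref{master}.

(b) Take $U=\Delta$ and $L=\sqrt n$. The $s_j$ are now bounded, so the first inequality in \eqref{Fbound} gives $F_{\mu_i}=O(n^{\mu_i/2})$. Use this in \eqref{Xbound}. By the middle bound in \eqref{taucost}, the terms with $\tau\ne\mathrm{id}$, which have $s'\ge2$, contribute $O(n^{-s/2}/L)$.

For $\tau=\mathrm{id}$, both $X(\sigma,\mathrm{id})$ and $\prod_iS_{\mu_i}$ are sums over the assignments of a parent to each cycle. Their terms differ only where several cycles, of total length $l\ge4$, share a parent $v$. There the factor $(d_v)_l$ stands in place of a product lying between $(d_v)_l$ and $d_v^l$, and the difference is $O(d_v^{l-1})$. Since $\sum_vd_v^j=O(n^{j/2})$ for $j\ge2$, we conclude that $X(\sigma,\mathrm{id})=\prod_iS_{\mu_i}+O(n^{(s-1)/2})$. Dividing by $(V)_s$ proves (b).
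\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The term $\mu=(2)$ of \eqref{Rn} is $\binom n2S_2S_2'/((V)_2(V')_2)$, and $S_2,S_2'\ge n$. So if $R_n$ is bounded, then $S_2+S_2'=O(n)$. We assume this from now on, and choose $K$ so that Lemma~\ref{lem:bound} applies to both trees. Write
$$\theta=\frac{n\Delta\Delta'}{VV'}\le K,\qquad x_k=S_kS_k'\Big(\frac n{VV'}\Big)^k\le K^2\theta^{k-2}.$$
By part (b) of the lemma, the term of \eqref{Rn} indexed by a fixed $\mu$ is $z_\mu^{-1}\prod_ix_{\mu_i}+o(1)$.

Suppose that $\limsup\theta<\theta_0<1$. For small $\varepsilon$ and large $n$ we have $n(\Delta/V+\varepsilon/\sqrt n)(\Delta'/V'+\varepsilon/\sqrt n)\le\theta_0$. By part (a), each term of \eqref{Rn} is then at most $z_\mu^{-1}\prod_iC\theta_0^{\mu_i}$ for a suitable constant $C$. The same bound holds for $z_\mu^{-1}\prod_ix_{\mu_i}$, and its sum over $\mu$ is $\exp(C\sum_{k\ge2}\theta_0^k/k)<\infty$. Dominated convergence gives
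$$R_n=\sum_\mu\frac{\prod_ix_{\mu_i}}{z_\mu}+o(1)=\exp\Big(\sum_{k\ge2}\frac{x_k}k\Big)+o(1),$$
and the exponential is bounded and at least $1$.

Otherwise $\theta$ tends to a limit $\ge1$ along a subsequence. Along it, $\Delta$ and $\Delta'$ both have order $\sqrt n$, and $S_k\ge(\Delta)_k$ shows that $\liminf x_k\ge1$ for each $k$. The terms $\mu=(k)$ alone give $\liminf R_n\ge\sum_{k=2}^m1/k$ for every $m$, so $R_n$ is unbounded.
\end{proof}

\section{A recurrence for fixed types}\label{sec:recurrence}

The sum over $\lambda$ in Theorem~\ref{thm:main} can be evaluated without listing partitions, by adapting the recurrence of \cite[Section 6]{BKM}.

\begin{cor}
For fixed $\alpha$ and $\beta$, the number $t_n(\alpha,\beta)$ can be computed with $O(n^2)$ arithmetic operations.
\end{cor}

\begin{proof}
Assume that $n\ge\ell(\alpha)+\ell(\beta)$, and fix an $\alpha$-scheme $M$ and a $\beta$-scheme $M'$. The \emph{odd part} of an integer is its largest odd divisor. Let $Q$ be the set of odd parts of the entries of $\kappa(M)$, $\mu(M)$ and $\mu(M')$. If an entry of $\lambda$ has odd part $q\notin Q$, then the last entry with odd part $q$ gives a zero factor in $\Pi_M$. We may therefore ignore such $\lambda$.

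By \eqref{bk} and \eqref{block}, the factors of $\Pi_M(\lambda\cup\mu(M))\,\Pi_{M'}(\lambda\cup\mu(M'))/z_\lambda$ that belong to the part size $k$ depend only on $k$, $m=m_k(\lambda)$ and $s=\sum_{\lambda_i\prec k}\lambda_i$. Call their product $\psi(k,m,s)$. Define
$$G_k(s)=\sum_{0\le m\le s/k}\psi(k,m,s-km)\,G_{k/2}(s-km),$$
where $G_{k/2}(s)$ means $\llbracket s=0\rrbracket$ for odd $k$. Let $k(q)$ be the least number of the form $2^hq$, $h\ge0$, that is at least $n$. The pair $(M,M')$ contributes
$$c_Mc_{M'}\,[x^n]\prod_{q\in Q}\sum_{s=0}^nG_{k(q)}(s)\,x^s$$
to $t_n(\alpha,\beta)$. Passing from $\psi(k,m,s)$ to $\psi(k,m+1,s)$ takes $O(1)$ operations, so $G_k$ costs $O(n+n^2/k)$. The sum of these costs over $k\preceq k(q)$ is $O(n^2)$. The size of $Q$ and the number of pairs of schemes are bounded.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection*{Unordered and unrooted tanglegrams}

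Gessel's reductions \cite[Sections 4 and 5]{Gessel} carry over to all types. Let $\lambda^{(2)}$ be the cycle type of $\sigma_\lambda^2$. Burnside's lemma for $\s_n\times\s_2$ shows that the number of unordered tanglegrams on two trees of type $\alpha$ is
$$\frac12\sum_{\lambda\vdash n}\frac{r_\lambda(\alpha)^2+r_{\lambda^{(2)}}(\alpha)}{z_\lambda}.$$
For unrooted trees with at least two leaves, let $w_d$ mark the vertices with $d+1$ neighbors. The dissymmetry theorem \cite{BLL} gives the cycle index $p_1Z+\sum_{d\ge2}w_dH_{1,d+1}+H_{1,2}-Z^2$. This is a combination of monomials $Y_{j_1}Y_{j_2}\cdots$. The proof of Proposition~\ref{prop:fix} expands each of them, once the extra part $1$ of $\kappa(M)$ is replaced by $j_1,j_2,\ldots$.

\subsection*{Many polytomies}

The number of schemes grows with $\alpha$, so Section~\ref{sec:recurrence} does not give a polynomial algorithm when the number of polytomies is unbounded. Theorem~\ref{thm:noproduct} does not exclude one.

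\begin{question}
Can $t_n^{\rm all}$, or the number of ternary tanglegrams, be computed in time polynomial in $n$?
\end{question}

\subsection*{Beyond the threshold}

When the conditions of Theorem~\ref{thm:threshold} fail, we have shown only that $R_n$ is unbounded. The proof suggests that many leaves of a typical tanglegram then become siblings in both trees.

\begin{question}
Suppose that each tree has a single polytomy, of degree $\lfloor a\sqrt n\rfloor$ with $a\ge2$. How fast does $R_n$ grow, and how many leaves do the two polytomies typically have as common children?
\end{question}

\begin{thebibliography}{99}

\bibitem{BLL} F.~Bergeron, G.~Labelle and P.~Leroux, \emph{Combinatorial Species and Tree-like Structures}, Cambridge University Press, 1998.

\bibitem{BKM} S.~C. Billey, M.~Konvalinka and F.~A. Matsen IV, \emph{On the enumeration of tanglegrams and tangled chains}, J. Combin. Theory Ser. A 146 (2017), 239--263; arXiv:1507.04976.

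\bibitem{ES} P.~L. Erd\H os and L.~A. Sz\'ekely, \emph{Applications of antilexicographic order. I. An enumerative theory of trees}, Adv. in Appl. Math. 10 (1989), 488--496.

\bibitem{EvSt} C.~J. Everett and P.~R. Stein, \emph{The asymptotic number of integer stochastic matrices}, Discrete Math. 1 (1971), 55--72.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Fusy} \'E.~Fusy, \emph{On symmetries in phylogenetic trees}, arXiv:1602.07432.

\bibitem{Gessel} I.~M. Gessel, \emph{Counting tanglegrams with species}, arXiv:1509.03867, version of June 2021.

\bibitem{KW} M.~Konvalinka and S.~Wagner, \emph{The shape of random tanglegrams}, Adv. in Appl. Math. 78 (2016), 76--93; arXiv:1512.01168.

\bibitem{Labelle} G.~Labelle, \emph{Some new computational methods in the theory of species}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986, 192--209.

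\bibitem{MBKK} F.~A. Matsen IV, S.~C. Billey, A.~Kas and M.~Konvalinka, \emph{Tanglegrams: a reduction tool for mathematical phylogenetics}, arXiv:1507.04784.

\bibitem{Nagell} T.~Nagell, \emph{G\'en\'eralisation d'un th\'eor\`eme de Tchebycheff}, J. Math. Pures Appl. (8) 4 (1921), 343--356.

\bibitem{EC2} R.~P. Stanley, \emph{Enumerative Combinatorics, Vol. 2}, Cambridge University Press, 1999.

\bibitem{Wagner} S.~G. Wagner, \emph{On an identity for the cycle indices of rooted tree automorphism groups}, Electron. J. Combin. 13 (2006), N14.

\bibitem{Zhang} L.~Zhang, \emph{Counting doubly labelled trees and one-component networks}, arXiv:2611.16186.

\end{thebibliography}

\end{document}
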